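\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Ss}{\mathscr S}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\mean}{mean}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of the large sieve for Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

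\begin{abstract}
We deduce all three forms of Zywina's large sieve for Galois representations from one elementary inequality, which bounds a sifted set by the mean square error in the Chebotarev density theorem. The deduction uses no characters, no duality and no large sieve inequality. The error terms are at least as good as the original ones, and under the Generalized Riemann Hypothesis the factor counting conjugacy classes disappears.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Zywina's large sieve \cite[Theorem~3.3]{Zyw} bounds the number of primes of a number field whose Frobenius classes, under a family of independent Galois representations, lie in prescribed sets. It has an unconditional form, a form under the Generalized Riemann Hypothesis (GRH), and a form under GRH and Artin's Holomorphy Conjecture (AHC). Zywina applies it to the Koblitz conjecture, to thin sets and to Chavdarov's theorem. This note gives a short proof of all three forms.

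The original proof has four stages: an inductive inequality for sums over primitive characters, the duality principle, a bound for the large sieve constant by row sums of a Gram matrix, and an estimate for the sum over primes attached to each pair of irreducible characters. Kowalski's book \cite{Kow08} develops this framework in general. His later amplification argument \cite{Kow10} replaces the first two stages. It ends with a bound in terms of the large sieve constant, which must still be estimated. Bella\"iche \cite{Bel}, working over $\QQ$ under GRH and AHC, replaces each set of conjugacy classes by a set with two elements. He then invokes the general large sieve theorem and estimates the errors by Littlewood norms, which are defined through characters.

None of the four stages occurs here. We square an explicit weight, sum it over the primes, and apply the Cauchy--Schwarz inequality twice. The weight is a known one: it is Kowalski's amplifier, and it goes back to Selberg. Our contribution is the treatment of the cross terms. They are controlled by the fact that a product of groups indexed by $D\cup D'$ embeds in the product of those indexed by $D$ and by $D'$. The outcome is the inequality of \S\ref{S:general}, whose only input is a mean square error that Murty, Murty and Saradha \cite{MMS} had already studied.

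In \S\ref{S:Galois} we apply this inequality to Galois representations. We quote the effective Chebotarev theorems and Stark's results on real zeros. These concern one extension at a time and are also the analytic inputs of \cite{Zyw}. They are stated in Appendix~\ref{A:Cheb}. No result of \cite{Zyw} is used.

\subsection{An example}
Let $E/\QQ$ be an elliptic curve without complex multiplication. As in \cite[\S1.5]{Zyw}, consider the primes $p\le x$ for which the trace of Frobenius $a_p(E)$ is a square. By Serre's theorem \cite{Ser72}, for some $\ell_0$ the representations on $E[\ell]$ with $\ell>\ell_0$ prime are independent and have image $\GL_2(\FF_\ell)$. The matrices with square trace make up a proportion $1/2+O(1/\ell)$ of this group.

Let $f_\ell$ be the function of mean zero that is constant on these matrices and equals $-1$ on the others. The sum $\sum_{\ell_0<\ell\le Q}f_\ell$ has size $\asymp Q/\log Q$ at the primes we are counting, while its mean square on the product of the groups is only $\asymp Q/\log Q$. So Chebyshev's inequality is the natural tool. The general argument uses products of the $f_\ell$ as well.

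Under GRH, Theorem~\ref{T:main}(ii), with $\Zz(Q)$ consisting of the singletons $\{\ell\}$ for $\ell_0<\ell\le Q$, bounds the number of our primes by
\[
O\Bigl(\frac{x\log Q}{Q\log x}+Q^8x^{1/2}\log x\Bigr).
\]
For $Q=x^{1/18}$ this is $O(x^{17/18}\log x)$. The exponent obtained in \cite{Zyw} is $21/22$. We give the example only to compare the two sieves.

\subsection{Notation}
A number field $k$ has degree $n_k$, absolute discriminant $d_k$, ring of integers $\OO_k$ and absolute Galois group $\calG_k$. We write $N$ for the absolute norm, $\Sigma_k$ for the set of maximal ideals of $\OO_k$, and $\Sigma_k(x)$ for those of norm at most $x$. Put $\Li x=\int_2^x dt/\log t$.

For a finite group $G$, we write $G^\sharp$ for its set of conjugacy classes, $\Irr(G)$ for its set of irreducible characters, and $\mean(\phi)=|G|^{-1}\sum_{g\in G}\phi(g)$ for a function $\phi$ on $G$. Empty products are $1$.

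\section{A general sieve}\label{S:general}

\subsection{Setup and statement}\label{SS:setup}
The data are a finite set $X$, a finite family $(G_\lambda)_{\lambda\in\Lambda}$ of finite groups, maps $\theta_\lambda\colon X\to G_\lambda^\sharp$, and non-empty unions of conjugacy classes $C_\lambda\subseteq G_\lambda$. For $D\subseteq\Lambda$ put
\begin{equation}\label{E:defs}
G_D=\prod_{\lambda\in D}G_\lambda,\qquad
h_D=\prod_{\lambda\in D}h_\lambda,\qquad\text{where}\quad h_\lambda=\frac{|G_\lambda|}{|C_\lambda|}-1,
\end{equation}
and let $\theta_D=(\theta_\lambda)_{\lambda\in D}\colon X\to G_D^\sharp$.

Fix a real number $Y\ge0$, to be thought of as an approximation to $|X|$. For $E\subseteq\Lambda$ and $C\in G_E^\sharp$, we measure the failure of equidistribution by
\[
\varepsilon_C=|\theta_E^{-1}(C)|-\frac{|C|}{|G_E|}\,Y,
\qquad
V_E=\Bigl(\sum_{C\in G_E^\sharp}\frac{\varepsilon_C^2}{|C|}\Bigr)^{1/2}.
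\]

\begin{thm}\label{T:general}
Let $\Ss$ be the set of $v\in X$ with $\theta_\lambda(v)\subseteq C_\lambda$ for every $\lambda\in\Lambda$. Let $\Zz$ be any non-empty collection of subsets of $\Lambda$, and put $L=\sum_{D\in\Zz}h_D$ and $V=\max_{D,D'\in\Zz}V_{D\cup D'}$. Then
\[
L\,|\Ss|\le Y+V\sum_{D\in\Zz}|G_D|.
\]
\end{thm}

\begin{remark}
The link between Selberg's weights and the large sieve is due to Kobayashi \cite{Kob}, Motohashi \cite{Mot} and others; see the discussion in \cite[\S1]{Kow10}. Selberg's sieve has also been combined with the Chebotarev theorem in particular problems, for instance in \cite{Coj,DW,BHL}. Theorem~\ref{T:general} differs from the usual statement of that sieve in two ways, both needed for Zywina's theorem. The collection $\Zz$ need not be closed under taking subsets, and the error term is divided by $L$ along with the main term.
\end{remark}

\subsection{Proof of Theorem~\ref{T:general}}\label{SS:proof}
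Let $f_\lambda$ be the class function on $G_\lambda$ equal to $h_\lambda$ on $C_\lambda$ and to $-1$ elsewhere. Since $C_\lambda$ has density $1/(1+h_\lambda)$, we have $\mean(f_\lambda)=0$ and $\mean(f_\lambda^2)=h_\lambda$. Put $f_D=\prod_{\lambda\in D}f_\lambda$, regarded as a function on $G_E$ for any $E\supseteq D$. Averaging one coordinate at a time gives
\begin{equation}\label{E:orth}
\mean(f_Df_{D'})=\begin{cases}h_D&\text{if }D=D',\\0&\text{otherwise.}\end{cases}
\end{equation}

Take $D,D'\in\Zz$, and put $E=D\cup D'$ and $\phi=f_Df_{D'}$. The two projections embed $G_E$ in $G_D\times G_{D'}$, so
\[
\sum_{C\in G_E^\sharp}|C|\,\phi(C)^2=\sum_{g\in G_E}\phi(g)^2
\le\sum_{a\in G_D}f_D(a)^2\sum_{b\in G_{D'}}f_{D'}(b)^2=h_D|G_D|\cdot h_{D'}|G_{D'}|.
\]
Hence, by Cauchy--Schwarz,
\begin{equation}\label{E:cross}
\sum_{v\in X}\phi(\theta_E(v))-Y\mean(\phi)=\sum_{C\in G_E^\sharp}\phi(C)\,\varepsilon_C
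\le V\sqrt{h_D|G_D|}\,\sqrt{h_{D'}|G_{D'}|}.
\end{equation}

For $v\in\Ss$ we have $f_D(\theta_D(v))=h_D$ for all $D$. Summing \eqref{E:cross} over $D,D'\in\Zz$, and using \eqref{E:orth} and Cauchy--Schwarz again, we get
\[
L^2|\Ss|\le\sum_{v\in X}\Bigl(\sum_{D\in\Zz}f_D(\theta_D(v))\Bigr)^2
\le LY+V\Bigl(\sum_{D\in\Zz}\sqrt{h_D|G_D|}\Bigr)^2
\le LY+LV\sum_{D\in\Zz}|G_D|.
\]
If $L>0$, divide by $L$. If $L=0$, there is nothing to prove. \qed

\subsection{The version with characters}
Zywina's proof passes through an abstract sieve \cite[Theorem~2.1]{Zyw}. We do not need it, but we record for completeness that the same weight proves it. This is Kowalski's argument \cite{Kow10} in transposed form. Keep $X$, $G_\lambda$, $\theta_\lambda$ and $\Zz$ as above. Let $\Prim(G_D)$ consist of the products $\prod_{\lambda\in D}\chi_\lambda$ with $1\ne\chi_\lambda\in\Irr(G_\lambda)$.

\begin{prop}
Suppose that $\Delta\ge0$ satisfies
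\[
\sum_{D\in\Zz}\sum_{\chi\in\Prim(G_D)}\Bigl|\sum_{v\in X}a_v\chi(\theta_D(v))\Bigr|^2\le\Delta\sum_{v\in X}|a_v|^2
\]
for all complex numbers $a_v$. Let $A\subseteq X$ and $0<\delta_\lambda\le1$. Suppose that for each $\lambda$ the classes $\theta_\lambda(v)$, $v\in A$, cover at most $\delta_\lambda|G_\lambda|$ elements. Then $|A|\sum_{D\in\Zz}\prod_{\lambda\in D}(\delta_\lambda^{-1}-1)\le\Delta$.
\end{prop}

\begin{proof}
We may assume $A\neq\emptyset$. Take $C_\lambda=\bigcup_{v\in A}\theta_\lambda(v)$. Then $h_\lambda\ge\delta_\lambda^{-1}-1$, so it is enough to show $L|A|\le\Delta$. Each $f_\lambda$ has mean zero, so $f_D=\sum_{\chi\in\Prim(G_D)}b_{D,\chi}\chi$, and $\sum_\chi|b_{D,\chi}|^2=h_D$ by \eqref{E:orth}. Cauchy--Schwarz and the hypothesis for the indicator function of $A$ give
\[
L|A|=\sum_{D,\chi}b_{D,\chi}\sum_{v\in A}\chi(\theta_D(v))\le L^{1/2}(\Delta|A|)^{1/2}.\qedhere
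\]
\end{proof}

\section{The sieve for Galois representations}\label{S:Galois}

\subsection{Statement of the sieve}
Let $F$ and $k$ be number fields, and let $\Lambda$ be a set of pairwise coprime non-zero ideals of $\OO_F$. For each $\lambda\in\Lambda$, let $\rho_\lambda$ be a continuous homomorphism from $\calG_k$ onto a finite group $G_\lambda$. We make Zywina's three assumptions.
\begin{itemize}
\item The $\rho_\lambda$ are \emph{independent}: the map $\calG_k\to\prod_{\lambda\in\Lambda}G_\lambda$ is surjective.
\item For some real $r\ge1$, the bound $|G_\lambda|\le N(\lambda)^r$ holds with finitely many exceptions.
\item For some finite $S\subseteq\Sigma_k$, every $\rho_\lambda$ is unramified outside $S_\lambda=S\cup\{\p:\p\mid N(\lambda)\}$.
\end{itemize}
Choose non-empty unions of conjugacy classes $C_\lambda\subseteq G_\lambda$. For finite $D\subseteq\Lambda$, define $G_D$ and $h_D$ by \eqref{E:defs}, and let $K_D$ be the fixed field of $\bigcap_{\lambda\in D}\ker\rho_\lambda$. Independence identifies $\Gal(K_D/k)$ with $G_D$.

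\begin{thm}\label{T:main}
Let $x$ be sufficiently large, let $1\le Q\le x$, and put $\Lambda(Q)=\{\lambda\in\Lambda:N(\lambda)\le Q\}$. Let $\Ss(x)$ be the set of $\p\in\Sigma_k(x)$ such that, for every $\lambda\in\Lambda(Q)$, either $\p\in S_\lambda$ or $\rho_\lambda(\Frob_\p)\subseteq C_\lambda$. Let $\Zz(Q)$ be any non-empty collection of sets $D\subseteq\Lambda$ with $\prod_{\lambda\in D}N(\lambda)\le Q$, and put $L(Q)=\sum_{D\in\Zz(Q)}h_D$. Then
\[
L(Q)\,|\Ss(x)|\le\Li x+O(R)
\]
in each of the following cases.
\begin{enumerate}
\item We have $Q\le c\,\bigl(\log x/(\log\log x)^2\bigr)^{1/(6r)}$ and
\[
R=x\exp\bigl(-c'(\log x)^{1/3}\bigr),
\]
where $c,c'>0$ are sufficiently small constants.
\item GRH holds, and
\[
R=\max_{D'\in\Zz(Q)}|G_{D'}|\cdot\sum_{D\in\Zz(Q)}|G_D|\cdot x^{1/2}\log x.
\]
\item GRH holds, AHC holds for $K_{D\cup D'}/k$ whenever $D,D'\in\Zz(Q)$, and
\[
R=\sum_{D\in\Zz(Q)}|G_D|\cdot x^{1/2}\log x.
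\]
\end{enumerate}
All constants depend only on $k$ and the indexed family $\{\rho_\lambda\}_{\lambda\in\Lambda}$, and in \textup{(i)} on $r$.
\end{thm}

\begin{remark}
This contains \cite[Theorem~3.3]{Zyw}. There $Q\ll\sqrt x$, so $Q\le x$ for large $x$. If $Q<1$ or $\Zz(Q)$ is empty, then $L(Q)=0$ and that theorem asserts nothing. The error terms compare as follows.
\begin{enumerate}
\item Our $R$ is $O_B(x/(\log x)^{1+B})$ for every $B>0$, which is Zywina's error term.
\item Zywina has $|G_D^\sharp||G_D|$ in the sum where we have $|G_D|$.
\item Zywina's error term is $x^{1/2}\log x$ times the right side of
\[
\sum_{D}|G_D|=\sum_{D}\sum_{\chi\in\Irr(G_D)}\chi(1)^2
\le\max_{D',\ \chi'\in\Irr(G_{D'})}\chi'(1)\cdot\sum_{D}\sum_{\chi\in\Irr(G_D)}\chi(1),
\]
where $D$ and $D'$ run over $\Zz(Q)$.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{T:main}}
We apply Theorem~\ref{T:general} with $X=\Sigma_k(x)$, $Y=\Li x$ and index set $\Lambda(Q)$. Following \cite{Zyw}, let $\theta_\lambda(\p)$ be $\rho_\lambda(\Frob_\p)$ if $\p\notin S_\lambda$, and any class contained in $C_\lambda$ otherwise. The sifted set is then $\Ss(x)$, so
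\begin{equation}\label{E:applied}
L(Q)\,|\Ss(x)|\le\Li x+\max_{D,D'\in\Zz(Q)}V_{D\cup D'}\cdot\sum_{D\in\Zz(Q)}|G_D|.
\end{equation}

Fix $D,D'\in\Zz(Q)$. Put $E=D\cup D'$, $K=K_E$ and $m=\prod_{\lambda\in E}N(\lambda)\le Q^2$. A prime $\p$ outside $T=S\cup\{\p:\p\mid m\}$ is unramified in $K$, and for such $\p\in X$ the Frobenius class is $\theta_E(\p)$. With the notation of \S\ref{SS:notation}, we therefore have
\begin{equation}\label{E:sizes}
n_K=n_k|G_E|\ll Q^{2r},\qquad M=M(K/k)\ll Q^{2r+2},\qquad\log(Mx)\ll\log x.
\end{equation}
Moreover $\sum_C|\varepsilon_C-e_C(x)|\le2|T|\ll\log x$, so the triangle inequality gives
\begin{equation}\label{E:ramified}
V_E\le V(x,K/k)+O(\log x).
\end{equation}
It remains to insert the known bounds for $V(x,K/k)$ into \eqref{E:ramified} and \eqref{E:applied}. In (ii) and (iii) we take $r$ to be the least admissible integer, which depends only on the family.

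\medskip
\noindent(iii) Proposition~\ref{P:conditional}(ii) gives $V(x,K/k)\ll x^{1/2}\log x$.

\medskip
\noindent(ii) Proposition~\ref{P:conditional}(i) and $\sum_C|C|=|G_E|$ give $V(x,K/k)\ll|G_E|^{1/2}x^{1/2}\log x$. Now use $|G_E|^{1/2}\le\max(|G_D|,|G_{D'}|)$.

\medskip
\noindent(i) Take $c\le1$, so that $Q^{6r}\le\log x$. Since $2r+2\le4r$, \eqref{E:sizes} gives
\[
n_K\ll(\log x)^{1/3},\qquad M\ll(\log x)^{2/3}.
\]
By \eqref{E:disc},
\[
n_K(\log d_K)^2\le n_K^3(\log M)^2\ll Q^{6r}(\log\log x)^2\le c^{6r}\log x,
\]
with an implied constant independent of $c$. So Proposition~\ref{P:unconditional} applies once $c$ is small enough.

Suppose that $K$ has an exceptional zero $\beta$. As in \cite{Zyw}, we descend to a field of bounded degree. By Proposition~\ref{P:Stark}, $\beta$ is a zero of $\zeta_{K_0}$ for a subfield $K_0\subseteq K$ with $n_{K_0}\le2n_k$, and
\[
1-\beta\gg d_{K_0}^{-1/n_{K_0}}\ge d_K^{-1/n_K}\ge M^{-1}\gg(\log x)^{-2/3}.
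\]
Here we used \eqref{E:disc} and the fact that $d_{K_0}^{[K:K_0]}$ divides $d_K$.

Thus both terms in Proposition~\ref{P:unconditional} are $\ll x\exp(-2c'(\log x)^{1/3})$ for some $c'>0$, and
\[
V(x,K/k)\le|G_E|^{1/2}\max_C|e_C(x)|\ll Q^rx\exp\bigl(-2c'(\log x)^{1/3}\bigr).
\]
By coprimality, the ideal $\prod_{\lambda\in D}\lambda$ determines $D\setminus\{\OO_F\}$. There are $O(Q)$ ideals of $\OO_F$ of norm at most $Q$, so $|\Zz(Q)|\ll Q$ and $\sum_D|G_D|\ll Q^{r+1}$. Since $Q^{2r+1}\le\log x$, the last term of \eqref{E:applied} is $\ll x\exp(-c'(\log x)^{1/3})$. \qed

\appendix
\section{The Chebotarev density theorem}\label{A:Cheb}
This appendix states the published results used in \S\ref{S:Galois}.

\subsection{Notation}\label{SS:notation}
Let $K/k$ be a Galois extension of number fields with group $G$, and let $x\ge2$. For $C\in G^\sharp$, let $\pi_C(x)$ count the $\p\in\Sigma_k(x)$ that are unramified in $K$ and have Frobenius class $C$. Put
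\[
e_C(x)=\pi_C(x)-\frac{|C|}{|G|}\Li x,\qquad
V(x,K/k)=\Bigl(\sum_{C\in G^\sharp}\frac{e_C(x)^2}{|C|}\Bigr)^{1/2}.
\]
Let $M=M(K/k)=|G|\,d_k^{1/n_k}\prod p$, where $p$ runs over the rational primes lying below a prime of $k$ that ramifies in $K$. Serre's discriminant bound \cite[equations (3) and (6)]{Ser81} reads
\begin{equation}\label{E:disc}
d_K^{1/n_K}\le M.
\end{equation}

\subsection{Conditional estimates}
By GRH we mean the Riemann Hypothesis for all Dedekind zeta functions. By AHC for $K/k$ we mean that the Artin $L$-function of every non-trivial irreducible character of $G$ is entire.

\begin{prop}\label{P:conditional}
The following hold with absolute implied constants.
\begin{enumerate}
\item \textup{(Lagarias--Odlyzko, Serre \cite[equation $(20_R)$]{Ser81}.)} Under GRH, for each $C\in G^\sharp$,
\[
e_C(x)\ll|C|\,n_k\,x^{1/2}\log(Mx).
\]
\item \textup{(Murty--Murty--Saradha \cite[\S3]{MMS}.)} Under GRH and AHC for $K/k$,
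\[
V(x,K/k)\ll n_k\,x^{1/2}\log(Mx).
\]
\end{enumerate}
\end{prop}

\begin{remark}
Part (ii) is no deeper than the estimate that \cite{Zyw} takes from \cite{MMS}, namely $\sum_C\chi(C)e_C(x)\ll\chi(1)n_kx^{1/2}\log(Mx)$ for $\chi\in\Irr(G)$. Indeed, the orthogonality relations give $V(x,K/k)^2=|G|^{-1}\sum_\chi|\sum_C\chi(C)e_C(x)|^2$, and $\sum_\chi\chi(1)^2=|G|$.
\end{remark}

\subsection{Unconditional estimates}
If $K\ne\QQ$, then $\zeta_K$ has at most one zero $\beta$ with $1-(4\log d_K)^{-1}\le\beta<1$, and such a zero is simple \cite[Lemma~3]{Sta}. It is called the \emph{exceptional zero} of $K$.

\begin{prop}[Lagarias--Odlyzko {\cite[Theorem~1.3]{LO}}]\label{P:unconditional}
If $\log x\ge10\,n_K(\log d_K)^2$, then for each $C\in G^\sharp$,
\[
e_C(x)\ll x^\beta+x\exp\bigl(-c_1\sqrt{(\log x)/n_K}\bigr).
\]
The term $x^\beta$ is omitted if $K$ has no exceptional zero. Both $c_1>0$ and the implied constant are absolute.
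\end{prop}

\begin{prop}[Heilbronn, Stark]\label{P:Stark}\leavevmode
\begin{enumerate}
\item A simple zero $\beta\in(1/2,1)$ of $\zeta_K$ is also a zero of $\zeta_{K_0}$ for some field $k\subseteq K_0\subseteq K$ with $[K_0:k]\le2$.
\item If $K_0$ is a number field of degree $n$ and $\beta\in(1/2,1)$ is a zero of $\zeta_{K_0}$, then $1-\beta\gg_n d_{K_0}^{-1/n}$.
\end{enumerate}
\end{prop}

Part (i) is in \cite[Theorem~3]{Sta}. Part (ii) is the bound $1-\beta\gg\min\{(n!\log d_{K_0})^{-1},d_{K_0}^{-1/n}\}$ from the proof of \cite[Theorem~$1'$]{Sta}, combined with $\log d\le nd^{1/n}$. The case $K_0=\QQ$ does not arise, since $\zeta_\QQ$ has no zero in $(0,1)$.

\end{document}
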